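\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,geometry}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Exact Vortices, Instantons and Moduli Space Metrics from the Toda and Tzitzeica Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a solution of the period three Toda equations defines two Abelian Higgs vortices on one and the same surface. For any two vortex numbers and any cone angle, this gives multi-vortices, and their non-linear superposition, with asymptotic constants in closed form. The Tzitzeica vortices arise when the two solutions coincide.

In that case the linearised Taubes equation is also integrable. We solve its connection problem and obtain, as a product of Gamma functions, the metric of the $N$-vortex moduli space at the Tzitzeica vortex, for every $N$ and every cone angle. To our knowledge these are the first exact values of this metric on surfaces of non-constant curvature, outside the dissolving limit.

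In four dimensions the vortices become instantons of every charge on K\"ahler manifolds of positive scalar curvature, which can be chosen smooth and complete. For the Tzitzeica instantons we find the exact norms of all cylindrically symmetric zero modes.
\end{abstract}

\section{Introduction}

At critical coupling, static vortices of the Abelian Higgs model on a surface $\Sigma$ solve a single scalar equation, the Taubes equation \cite{Taubes}. They form a moduli space, and the kinetic energy gives it a metric that governs slow vortex motion \cite{Samols}. Both the solutions and the metric are hard to find. The classical exception is the hyperbolic plane of curvature $-\frac12$, where the solutions are explicit \cite{Witten} and so are many components of the metric \cite{Strachan,KS}. On surfaces of variable curvature the metric has been studied in limiting regimes, such as dissolving vortices \cite{MR} or small curvature \cite{DDM}.

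Dunajski \cite{D12} found that the Taubes equation turns into the sinh-Gordon or the Tzitzeica equation if the conformal factor is a suitable power of the Higgs field. Each choice gives a $1$-vortex on a cone. Contatto and Dorigoni \cite{CD} used the superposition rule of Baptista \cite{Baptista} to add further vortices to these, computed the asymptotic constants numerically, and lifted the solutions to instantons on $\Sigma\times S^2$. Later, Contatto \cite{C17} found a second Tzitzeica reduction, and Dunajski and Gavrea \cite{DG} obtained $N$-vortices on smooth ``Elizabethan'' surfaces. In all these works, integrability accounts for one non-trivial vortex on each surface.

It has also given no information on how that vortex moves. The difficulty, pointed out in \cite{D12}, is that the linearised Taubes equation is different from the linearisation of the integrable equation, and no relation was known between the behaviour of its solutions at the origin and at infinity. The lack of an explicit moduli space metric on cones is noted in \cite{CD}, and the analysis of this metric is posed as an open problem in \cite{DG}.

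We make progress on both points. First, we place all the Tzitzeica vortices in a family with two independent vortex numbers and an arbitrary cone angle, in which the superposition is exact. The constants are given in (\ref{aN})--(\ref{LamN}). Second, we solve the connection problem for the linearised Taubes equation around every Tzitzeica vortex. This yields our main result, the formula (\ref{metric})--(\ref{gk}) for the moduli space metric at that vortex.

The radial Toda solutions that we use are known. They were classified by Mochizuki \cite{Moch}, and their connection formulas are due to Tracy and Widom \cite{TW}, extending those of Kitaev \cite{Kit}. Toda equations have appeared before for vortices with two gauge fields \cite{GR}, whereas we keep the ordinary model. The closest precedent for our linear problem is the work of Lashkevich, Lisovyy and Ushakova \cite{LLU}. Using Fredholm determinants and recursion relations, they expressed the connection coefficients of the linearised sinh-Gordon equation, at integer angular momentum, through Gamma functions. We need a different operator, and a subleading coefficient that we reach by continuation in the angular momentum.

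Section \ref{secV} fixes the notation and derives vortices from the Toda equations, and Section \ref{secS} gives the multi-vortices and their superposition. In Section \ref{secL} we solve the linear problem, and in Section \ref{secM} we compute the metric. Section \ref{secYM} treats the instantons. The Appendix establishes the properties of the radial Toda solutions in the range that we need.

\section{Abelian vortices}\label{secV}

Let $\Sigma$ be the complex plane with coordinate $w$. We fix $\kappa>0$ and write $z=w^\kappa=re^{i\theta}$, so that $\theta$ has period $2\pi\kappa$. Our metrics have the form
$$
g=\Omega(r)\,dz\,d\bar z,\qquad \Omega\to1\quad(r\to\infty),\qquad
\Omega\sim \mathrm{const}\cdot r^{2\alpha/\kappa-2}\quad (r\to0),
$$
with $\alpha>0$. The cone angle is $2\pi\alpha$ at the tip $w=0$ and $2\pi\kappa$ at infinity.

With $D=d-iA$ and $dA=B\,dx\wedge dy$, where $z=x+iy$, the Bogomolny equations are
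\begin{equation}\label{bog}
D_{\bar z}\phi=0,\qquad B=\frac{\Omega}{2}\left(1-|\phi|^2\right).
\end{equation}
Away from the zeros of $\phi$ they are equivalent to the Taubes equation for $h=\log|\phi|^2$,
\begin{equation}\label{taubes}
\Delta_0h=\Omega\,(e^h-1),\qquad \Delta_0=4\partial_z\partial_{\bar z}.
\end{equation}
An $N$-vortex at the tip is given by $\phi=e^{h/2+iN\theta/\kappa}$, where $h(r)$ solves (\ref{taubes}) and
\begin{equation}\label{bc}
h=2N\log|w|+a+o(1)\quad(r\to0),\qquad h\sim-\Lambda K_0(r)\quad(r\to\infty).
\end{equation}
Its flux is $2\pi N$ and its energy is $\pi N$. We call $a$ the core constant and $\Lambda$ the strength. Throughout, $I_\nu$ and $K_\nu$ are the modified Bessel functions, and
$$
G(x)=\frac{\Gamma(x)}{\Gamma(1-x)}.
$$

\subsection{The Toda Vortices}

The Toda equations of period three can be written as
\begin{equation}\label{toda}
\Delta_0u_j=e^{u_j}-\frac13\left(e^{u_1}+e^{u_2}+e^{u_3}\right),\qquad u_1+u_2+u_3=0.
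\end{equation}
The bracket is the same for $j=1,2,3$, so it drops out of the difference of two equations:
\begin{equation}\label{diff}
\Delta_0(u_i-u_j)=e^{u_j}\left(e^{u_i-u_j}-1\right).
\end{equation}
This is the Taubes equation. In particular
\begin{equation}\label{pair}
h_1=u_1-u_3,\qquad h_2=u_2-u_3
\end{equation}
both solve (\ref{taubes}) with the same conformal factor $\Omega=e^{u_3}=e^{-(h_1+h_2)/3}$.

We need the following facts, which are derived in the Appendix from the results of \cite{TW}. Let $p_1,p_2,p_3$ be positive numbers with sum $3$. There is a unique smooth radial solution of (\ref{toda}) on $r>0$ such that $u_j\to0$ at infinity and $u_j-2(p_j-1)\log r$ has a finite limit at the origin. It satisfies $ru_j'\to2(p_j-1)$ at the origin, and $u_j$ and all its derivatives are $O(e^{-r})$ at infinity. Moreover,
\begin{align}
u_1-u_3&=(p_1-p_3)\log\frac{r^2}{108}+3\log\frac{G(p_3/3)}{G(p_1/3)}+o(1)&&(r\to0),\label{small}\\
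\frac{u_1-u_3}{K_0(r)}&\to-\frac{24}{\pi}\sin\frac{\pi(p_1-p_3)}{9}\sin\frac{\pi(p_1+2p_3)}{9}\sin\frac{\pi(2p_1+p_3)}{9}&&(r\to\infty).\label{large}
\end{align}
By uniqueness, the same formulas hold after any permutation of the indices.

\section{Superposition of vortices}\label{secS}

We now match the Toda solutions to the boundary conditions (\ref{bc}). Take an integer $N\geq1$ and real numbers $\alpha>0$ and $M>-\alpha$, and set
\begin{equation}\label{params}
\kappa=\alpha+\frac{N+M}{3},\qquad (p_1,p_2,p_3)=\frac1\kappa\,(\alpha+N,\ \alpha+M,\ \alpha).
\end{equation}
The $p_j$ are positive and add up to $3$. The surface with $\Omega=e^{u_3}$ has cone angle $2\pi\alpha$ at the tip, and we denote it by $\Sigma_{\alpha,N,M}$. Since $r=|w|^\kappa$, equations (\ref{diff})--(\ref{large}) give our first result.

\medskip
\emph{On $\Sigma_{\alpha,N,M}$ the function $h_1$ is an $N$-vortex, with core constant and strength}
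\begin{align}
a_N&=-\frac N\kappa\log108+3\log\frac{G\big(\frac{\alpha}{3\kappa}\big)}{G\big(\frac{\alpha+N}{3\kappa}\big)},\label{aN}\\
\Lambda_N&=\frac{24}{\pi}\sin\frac{\pi N}{9\kappa}\,\sin\frac{\pi(3\alpha+N)}{9\kappa}\,\sin\frac{\pi(3\alpha+2N)}{9\kappa}.\label{LamN}
\end{align}
\emph{If $M$ is a positive integer, $h_2$ is an $M$-vortex on the same surface, with constants $a_M$ and $\Lambda_M$ given by the same formulas at the same $\kappa$. If also $M<N$, then $\tilde h=u_1-u_2$ is an $(N-M)$-vortex for the conformal factor $\tilde\Omega=e^{h_2}\Omega$, with constants $a_N-a_M$ and $\Lambda_N-\Lambda_M$.}
\medskip

The decomposition $h_1=h_2+\tilde h$ is Baptista's superposition rule. In \cite{CD} the auxiliary equation for $\tilde h$ has to be integrated numerically, while here it is part of the integrable system.

If $\alpha=1$ and $M\geq0$ is an integer, the surface and the vortices are smooth. Indeed, the functions $v_j=u_j-2(p_j-1)\log r$ are continuous at $w=0$, and their Laplacians in the coordinate $w$ are linear combinations of $|w|^{2N}e^{v_1}$, $|w|^{2M}e^{v_2}$ and $e^{v_3}$. Elliptic regularity makes them smooth, and $g=\kappa^2e^{v_3}dw\,d\bar w$. For example, $\Sigma_{1,2,1}$ is a smooth complete surface on which both a $1$-vortex and a $2$-vortex have exact constants.

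\subsection{The Tzitzeica vortices as special cases}

For $M=0$ we have $u_2=u_3$ and $\Omega=e^{-h_1/3}$. With $\kappa=1$ these are the vortices of \cite{C17}, and (\ref{LamN}) gives their strengths $2.23$ and $4.19$ for $N=1,2$. Letting $M$ vary at $\kappa=1$, we obtain asymptotically Euclidean $1$-vortices for every $\alpha<1$, and $2$-vortices for every $\alpha<\frac12$.

For $M=N$ we have $u_1=u_2=u$ and $u_3=-2u$, so that $h=3u$, $\Omega=e^{-2u}$ and
\begin{equation}\label{tz}
\Delta_0u=\frac13\left(e^u-e^{-2u}\right),\qquad u=2\gamma\log r+\frac{a_N}{3}+o(1)\quad(r\to0),
\end{equation}
where
\begin{equation}\label{gam}
\kappa=\alpha+\frac{2N}3,\qquad \gamma=\frac{N}{3\kappa}\in\left(0,\tfrac12\right).
\end{equation}
We call this the Tzitzeica $N$-vortex, and we put $p=1+\gamma$. The vortex of \cite{D12,CD} has $N=1$ and $\alpha=\frac13$, for which (\ref{aN})--(\ref{LamN}) give the known values $0.864$ and $1.45$. The Elizabethan Tzitzeica vortices of \cite{DG} have $\alpha=1$.

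\section{Perturbations of the Tzitzeica vortex}\label{secL}

At fixed $\Omega$, the linearisation of (\ref{taubes}) around the Tzitzeica vortex is
\begin{equation}\label{odd}
\Delta_0\eta=V_-\eta,\qquad V_-=\Omega e^h=e^u.
\end{equation}
The linearisation of the Tzitzeica equation is instead
\begin{equation}\label{even}
\Delta_0\xi=V_+\xi,\qquad V_+=\tfrac13\left(e^u+2e^{-2u}\right).
\end{equation}
Both are linearisations of (\ref{toda}), in the directions $(\eta,-\eta,0)$ and $(\xi,\xi,-2\xi)$. In other words, if the two coincident vortices (\ref{pair}) are displaced in opposite directions, the surface does not change to first order. This is why (\ref{odd}) can be solved.

In this Section we work on the universal cover of the punctured plane. A function of the form $f(r)e^{-i\nu\theta}$ is said to have weight $\nu$, and $\nu$ need not be an integer.

\subsection{The decaying solutions}

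A solution of (\ref{odd}) or (\ref{even}) of weight $\nu$ obeys
\begin{equation}\label{ode}
f''+\frac1rf'-\frac{\nu^2}{r^2}f=V_\pm f .
\end{equation}
Since $V_\pm=O(r^{-4\gamma})$ at the origin and $V_\pm-1=O(e^{-r})$ at infinity, the constants $C_\pm=\int_0^\infty|V_\pm-1|\,r\,dr$ are finite. We define $f^\pm_\nu$ by the Volterra equation
\begin{equation}\label{volt}
f^\pm_\nu(r)=K_\nu(r)+\int_r^\infty\big[K_\nu(r)I_\nu(s)-I_\nu(r)K_\nu(s)\big]\big(V_\pm(s)-1\big)f_\nu^\pm(s)\,s\,ds .
\end{equation}
Both $K_\nu(r)$ and the kernel are entire and even in $\nu$, and the iteration converges locally uniformly in $\nu$. Hence $f_\nu^\pm$ is an entire, even function of $\nu$. It solves (\ref{ode}), and $f^\pm_\nu-K_\nu$ and all its $r$-derivatives are $O(e^{-2r})$ at infinity. Every solution that is not a multiple of $f_\nu^\pm$ grows exponentially.

For real $\nu>0$, dividing (\ref{volt}) by $K_\nu(r)$ gives an equation for $f^\pm_\nu/K_\nu$ with kernel
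$$
0\leq I_\nu(s)K_\nu(s)-\frac{I_\nu(r)}{K_\nu(r)}K_\nu(s)^2\leq I_\nu(s)K_\nu(s)\leq\frac1{2\nu}\qquad(s\geq r).
$$
Iteration shows that $|f^\pm_\nu/K_\nu-1|\leq e^{C_\pm/2\nu}-1$. By dominated convergence, the following limit exists, and the same bound applies to it:
\begin{equation}\label{J}
J_\pm(\nu)=\lim_{r\to0}\frac{f^\pm_\nu(r)}{K_\nu(r)},\qquad J_\pm(\nu)\to1\quad\text{as }\nu\to+\infty .
\end{equation}

\subsection{A recursion in the angular momentum}

We construct two maps that exchange (\ref{odd}) and (\ref{even}) and raise the weight by $3$. They come from the usual recursion for squared eigenfunctions of the Toda Lax pair \cite{Mik,FG}, but we verify them directly. Put $\zeta=z/\sqrt{12}$, $\partial=\partial_\zeta$ and $\bar\partial=\partial_{\bar\zeta}$. The three equations become
$$
\partial\bar\partial u=e^u-e^{-2u},\qquad \partial\bar\partial\eta=3e^u\eta,\qquad
\partial\bar\partial\xi=(e^u+2e^{-2u})\xi .
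$$
With the notation $D_j=\partial+j\,\partial u$, we have
\begin{equation}\label{rules}
\bar\partial D_j=D_j\bar\partial+j\,(e^u-e^{-2u}),\qquad D_j\,e^{lu}=e^{lu}D_{j+l}.
\end{equation}

We also need to integrate closed forms. Suppose that $P$ and $Q$ have weights $\mu+1$ and $\mu-1$, with $\mu\neq0$, and that $\bar\partial P=\partial Q$. The operator $\zeta\partial-\bar\zeta\bar\partial$ multiplies a function by minus its weight, and it follows that
\begin{equation}\label{prim}
\sigma=-\frac{\zeta P-\bar\zeta Q}{\mu}
\end{equation}
is the unique function of weight $\mu$ with $\partial\sigma=P$ and $\bar\partial\sigma=Q$.

\emph{From (\ref{odd}) to (\ref{even}).} Let $\eta$ be a solution of weight $\nu>0$ and put $\psi=D_{-1}\partial\eta$. By (\ref{rules}),
\begin{align*}
\bar\partial\psi&=3e^u\partial\eta-(e^u-e^{-2u})\partial\eta=(2e^u+e^{-2u})\partial\eta,\\
\bar\partial D_{-2}\psi&=2e^u\psi+e^{-2u}D_{-4}\partial\eta-2(e^u-e^{-2u})\psi=3\,\partial\big(e^{-2u}\partial\eta\big).
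\end{align*}
So (\ref{prim}) gives a function $\sigma$ of weight $\nu+2$ with $\partial\sigma=\frac13D_{-2}\psi$ and $\bar\partial\sigma=e^{-2u}\partial\eta$. For $\hat\xi=D_1\sigma$ we find
\begin{align*}
\bar\partial\hat\xi&=e^{-2u}(\psi-\sigma)+e^u\sigma,\\
\partial\bar\partial\hat\xi&=e^{-2u}\big(3\partial\sigma-D_{-2}\sigma\big)+e^uD_1\sigma=(2e^{-2u}+e^u)\hat\xi .
\end{align*}
Thus $\hat\xi$ is a solution of (\ref{even}) of weight $\nu+3$.

\emph{From (\ref{even}) to (\ref{odd}).} Let $\xi$ be a solution of weight $\nu>0$. Then
$$
\bar\partial D_2\partial\xi=e^uD_3\xi+2e^{-2u}\partial\xi+2(e^u-e^{-2u})\partial\xi=3\,\partial(e^u\xi).
$$
So (\ref{prim}) gives a function $\tau$ of weight $\nu+1$ with $\partial\tau=\frac13D_2\partial\xi$ and $\bar\partial\tau=e^u\xi$. For $m=D_{-1}\tau$ and $\hat\eta=D_1m$ we find
\begin{align*}
\bar\partial m&=e^u(\partial\xi-\tau)+e^{-2u}\tau,\\
\bar\partial\hat\eta&=e^u\big(3\partial\tau-D_2\tau\big)+e^{-2u}m+(e^u-e^{-2u})m=3e^um .
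\end{align*}
Hence $\partial\bar\partial\hat\eta=3e^u\hat\eta$, and $\hat\eta$ is a solution of (\ref{odd}) of weight $\nu+3$.

We apply these maps to $\eta=f^-_\nu e^{-i\nu\theta}$ and $\xi=f_\nu^+e^{-i\nu\theta}$, and compare with the free case $u=0$. In the free case both maps reduce to $\frac13\partial^3$, which sends $K_\nu e^{-i\nu\theta}$ to a non-zero multiple $X$ of $K_{\nu+3}e^{-i(\nu+3)\theta}$. The estimates at infinity show that $\hat\xi-X$ and $\hat\eta-X$ are $O(re^{-2r})$. Therefore
\begin{equation}\label{ident}
\frac{\hat\xi}{X}=\frac{f^+_{\nu+3}}{K_{\nu+3}},\qquad \frac{\hat\eta}{X}=\frac{f^-_{\nu+3}}{K_{\nu+3}} .
\end{equation}

It remains to evaluate the left-hand sides at the origin. We write $Y\simeq C\zeta^{-\mu}$ if $\zeta^\mu Y-C$ is a function of $r$ that tends to zero together with all its $r\partial_r$ derivatives. Equation (\ref{tz}) gives, by induction on the number of derivatives,
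$$
\partial u\simeq\gamma\,\zeta^{-1},\qquad r^2e^u\simeq0,\qquad r^2e^{-2u}\simeq0 .
$$
The function $y=r^\nu f^\pm_\nu$ has a finite limit and obeys $(r^{1-2\nu}y')'=r^{1-2\nu}V_\pm y$. Integrating once gives $ry'\to0$, and the equation then controls the higher derivatives. Hence
$$
\eta\simeq CJ_-(\nu)\zeta^{-\nu},\qquad \xi\simeq CJ_+(\nu)\zeta^{-\nu},
$$
where $C$ is the constant of the free case.

If $Y\simeq C\zeta^{-\mu}$, then $D_jY\simeq-(\mu-j\gamma)C\zeta^{-\mu-1}$. In both uses of (\ref{prim}), the term $\bar\zeta Q$ carries a factor $r^2e^{-2u}$ or $r^2e^u$ and does not contribute at leading order. Following the two constructions step by step, we get
\begin{align*}
\hat\xi&\simeq-\frac{\nu(\nu+1+\gamma)(\nu+2+2\gamma)(\nu+2-\gamma)}{3(\nu+2)}\,CJ_-(\nu)\,\zeta^{-\nu-3},\\
\hat\eta&\simeq-\frac{\nu(\nu+1-2\gamma)(\nu+1+\gamma)(\nu+2-\gamma)}{3(\nu+1)}\,CJ_+(\nu)\,\zeta^{-\nu-3},
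\end{align*}
while $X\simeq-\frac13\nu(\nu+1)(\nu+2)\,C\zeta^{-\nu-3}$. Letting $r\to0$ in (\ref{ident}) gives, for $\nu>0$,
\begin{align}
J_+(\nu+3)&=\frac{(\nu+1+\gamma)(\nu+2-\gamma)(\nu+2+2\gamma)}{(\nu+1)(\nu+2)^2}\,J_-(\nu),\label{rec1}\\
J_-(\nu+3)&=\frac{(\nu+1+\gamma)(\nu+2-\gamma)(\nu+1-2\gamma)}{(\nu+1)^2(\nu+2)}\,J_+(\nu).\label{rec2}
\end{align}

\subsection{The connection formulas}

Define
$$
\Pi_\gamma(\nu)=\Gamma\Big(\frac{\nu+1+\gamma}{3}\Big)\Gamma\Big(\frac{\nu+2-\gamma}{3}\Big)\Gamma\Big(\frac{\nu+2+2\gamma}{6}\Big)\Gamma\Big(\frac{\nu+4-2\gamma}{6}\Big).
$$
Combining (\ref{rec1}) with (\ref{rec2}) at $\nu+3$ shows that $J_-\Pi_0/\Pi_\gamma$ has period $6$ on $\nu>0$. By (\ref{J}) and Stirling's formula it tends to $1$ as $\nu\to+\infty$. It is therefore identically $1$, that is,
\begin{equation}\label{Jexact}
J_-(\nu)=\frac{\Pi_\gamma(\nu)}{\Pi_0(\nu)}\qquad(\nu>0).
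\end{equation}

The metric depends on a subleading term of $f_\nu=f_\nu^-$ at the origin. To find it, we introduce the solution $\varphi_\nu=r^\nu y$ of the same equation, defined by
$$
y(r)=1+\int_0^r\frac{1-(s/r)^{2\nu}}{2\nu}\,e^{u(s)}y(s)\,s\,ds .
$$
We have $e^u=O(r^{2p-2})$, and $|(1-x^{2\nu})/2\nu|\leq|\log x|\max(1,x^{2\re\nu})$ for $0<x<1$. The iteration therefore converges locally uniformly in the half-plane $\re\nu>-p$. There $\varphi_\nu$ is holomorphic in $\nu$, and both $y-1$ and $ry'$ are $O(r^{2p})$.

The Wronskian $W(\nu)=r(f_\nu\varphi_\nu'-f_\nu'\varphi_\nu)$ is independent of $r$ and holomorphic in the same half-plane. For $\nu>0$, its limit at the origin is $2^\nu\Gamma(1+\nu)J_-(\nu)$. Using (\ref{Jexact}), and the triplication formula for $\Gamma(1+\nu)$ and $\Gamma(1+\nu/2)$, we obtain
\begin{equation}\label{W}
W(\nu)=\frac{3}{4\pi^2}\,108^{\nu/2}\,\frac{\Gamma(1+\frac\nu3)\,\Gamma(1+\frac\nu6)}{\Gamma(1+\frac\nu2)}\,\Pi_\gamma(\nu).
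\end{equation}
By the identity theorem, this holds for all $\re\nu>-p$. In particular $W>0$ on the interval $(-p,p)$.

For $0<\nu<p$ the solutions $\varphi_{-\nu}$ and $\varphi_\nu$ have Wronskian $2\nu$. Since $f_{-\nu}=f_\nu$, it follows that
$$
2\nu f_\nu=W(\nu)\varphi_{-\nu}-W(-\nu)\varphi_\nu .
$$
We have solved the connection problem.

\medskip
\emph{For $0<\nu<p$, the decaying solution $F_\nu=2\nu f_\nu/W(\nu)$ of the radial linearised Taubes equation satisfies}
\begin{equation}\label{conn}
F_\nu=r^{-\nu}-R(\nu)\,r^\nu+O(r^{2p-\nu})\quad(r\to0),\qquad
F_\nu\sim\frac{2\nu}{W(\nu)}K_\nu(r)\quad(r\to\infty),
\end{equation}
\emph{where the first expansion may be differentiated once, and}
\begin{equation}\label{R}
R(\nu)=\frac{W(-\nu)}{W(\nu)}=\frac{9}{\nu\,108^{\nu}}\,
\frac{G\big(\frac\nu2\big)\,G\big(\frac{p-\nu}3\big)\,G\big(\frac{2p-\nu}6\big)}
{G\big(\frac\nu3\big)\,G\big(\frac\nu6\big)\,G\big(\frac{p+\nu}3\big)\,G\big(\frac{2p+\nu}6\big)} .
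\end{equation}

There is an independent check on (\ref{R}), whose derivation did not use the value of $a_N$. The first correction in $\varphi_{-\nu}$ is $e^{a_N/3}r^{2p-\nu}/\big(4p(p-\nu)\big)$. Its pole at $\nu=p$ must cancel against that of $R(\nu)r^\nu$, and this requires
\begin{equation}\label{check}
e^{a_N/3}=\frac{108^{1-p}}{G(p/3)\,G(2p/3)} .
\end{equation}
This is exactly (\ref{aN}) for $M=N$.

\section{Moduli of vortices on conically singular spaces}\label{secM}

We now fix the surface $\Sigma_{\alpha,N,N}$ and let the Tzitzeica vortex move on it.

\subsection{Zero modes}

The kinetic energy of a variation of the fields is one half of
$$
\|(\delta A,\delta\phi)\|^2=\int_\Sigma\big(\delta A_x^2+\delta A_y^2+\Omega|\delta\phi|^2\big)\,dx\,dy .
$$
A zero mode is a solution of the linearisation of (\ref{bog}) that has finite norm, has $\delta\phi$ bounded at the tip, and is orthogonal to gauge transformations. The last condition reads $\partial_x\delta A_x+\partial_y\delta A_y=\Omega\im(\bar\phi\,\delta\phi)$. Together with the linearised equations, it is equivalent to
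$$
D_{\bar z}\delta\phi=i\phi\,\delta A_{\bar z},\qquad 4\partial_z\delta A_{\bar z}=-i\Omega\,\bar\phi\,\delta\phi .
$$
Writing $\delta\phi=\phi\eta$, with $\eta$ complex, we get $\delta A_{\bar z}=-i\partial_{\bar z}\eta$ and equation (\ref{odd}).

We expand $\eta$ in Fourier modes $f(r)e^{-i\nu\theta}$, with $\nu=k/\kappa$ and $k\in\mathbb Z$. The modes are orthogonal, and each has squared norm
\begin{equation}\label{norm}
2\pi\kappa\int_0^\infty\Big(\Big|f'+\frac\nu rf\Big|^2+e^u|f|^2\Big)\,r\,dr .
\end{equation}
Convergence at infinity forces $f$ to be a multiple of $f_{|\nu|}$. We can now exclude all but $N$ values of $k$. For $k>N$ the variation $\delta\phi$ is unbounded, because $J_-(\nu)\neq0$. For $k<0$ the combination $rf'+\nu f$ grows like $r^{-|\nu|}$, and for $k=0$ we have $rf_0'\to-W(0)\neq0$. In both of these cases (\ref{norm}) diverges.

For $1\leq k\leq N$ we have $\nu\leq3\gamma<p$, so (\ref{conn}) applies. The functions
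$$
\eta_k=F_{k/\kappa}(r)\,e^{-ik\theta/\kappa}=w^{-k}+o(1)\qquad(w\to0)
$$
have $\phi\eta_k$ bounded. By (\ref{ode}), the integrand of (\ref{norm}) is the $r$-derivative of $F_\nu(rF_\nu'+\nu F_\nu)$. This vanishes at infinity, and by (\ref{conn}) it tends to $-2\nu R(\nu)$ at the origin. Hence the zero modes form a complex vector space of dimension exactly $N$, with orthogonal basis $\eta_1,\dots,\eta_N$, and the squared norm of the $k$-th mode is
\begin{equation}\label{gkR}
g_k=4\pi k\,R(k/\kappa).
\end{equation}

\subsection{The metric}

Let us check that the zero modes are tangent to an actual family of vortices, with zeros at the roots of
$$
Z_c(w)=w^N+c_1w^{N-1}+\dots+c_N
$$
for small $c\in\mathbb C^N$. Take a smooth cut-off $\chi$ that equals $1$ for $|w|\leq1$ and $0$ for $|w|\geq2$, and set
$$
h=3u+\chi\log|Z_c/w^N|^2+v .
$$
With $\Delta_g=\Omega^{-1}\Delta_0$, the Taubes equation becomes
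\begin{equation}\label{ift}
\Delta_gv-e^{3u}\big(|Z_c/w^N|^{2\chi}e^v-1\big)+j_c=0 .
\end{equation}
Here $j_c$ is smooth, is supported in $1\leq|w|\leq2$, and vanishes for $c=0$.

Let $\mathcal D$ be the domain of the Friedrichs extension of $\Delta_g$ in $L^2(\Sigma,g)$. It embeds in the continuous functions that vanish at infinity. (At the tip, this holds because the flat $w$-Laplacian of an element of $\mathcal D$ is in $L^q$ for some $q>1$.) Since $e^{3u}|w|^{-2N}$ is bounded, the left-hand side of (\ref{ift}) is a smooth map from a neighbourhood of $0$ in $\mathbb C^N\times\mathcal D$ to $L^2$. Its $v$-derivative at $0$ is $\Delta_g-e^{3u}$. This operator is injective and is a compact perturbation of $\Delta_g-1$, so it is invertible. The implicit function theorem provides the family.

The derivative $\delta h$ of this family in a direction $\dot c$ solves (\ref{odd}), vanishes at infinity, and equals $2\re\sum_k\dot c_kw^{-k}+O(1)$ at the tip. The function $2\re\sum_k\dot c_k\eta_k$ has the same properties. Their difference is bounded, so it vanishes by the maximum principle. As $h$ determines a vortex up to gauge, the tangent vector $\dot c$ is represented by the zero mode $\sum_k\dot c_k\eta_k$. Substituting (\ref{R}) in (\ref{gkR}), we arrive at the main result.

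\medskip
\emph{Let $N\geq1$ and $\alpha>0$, and put $\kappa=\alpha+\frac{2N}3$ and $n=\alpha+N$. At the Tzitzeica vortex $c=0$, the metric of the $N$-vortex moduli space of $\Sigma_{\alpha,N,N}$ is}
\begin{equation}\label{metric}
ds^2=\sum_{k=1}^Ng_k\,|dc_k|^2,
\end{equation}
\emph{with}
\begin{equation}\label{gk}
g_k=\frac{36\pi\kappa}{108^{k/\kappa}}\,
\frac{G\big(\frac{k}{2\kappa}\big)\,G\big(\frac{n-k}{3\kappa}\big)\,G\big(\frac{2n-k}{6\kappa}\big)}
{G\big(\frac{k}{3\kappa}\big)\,G\big(\frac{k}{6\kappa}\big)\,G\big(\frac{n+k}{3\kappa}\big)\,G\big(\frac{2n+k}{6\kappa}\big)} .
\end{equation}

We give two examples, simplified with the duplication formula $G(2x)=2^{4x-1}G(x)/G(\frac12-x)$. For the vortex of \cite{D12,CD}, with $N=1$ and $\alpha=\frac13$,
$$
g_1=\frac\pi6\,\frac{G(1/9)^2\,G(2/9)}{G(4/9)\,G(1/3)^3}\approx3.73\,\pi .
$$
For the Elizabethan $1$-vortex, with $\alpha=1$ and $\kappa=\frac53$, the surface is smooth and its metric at the origin is $\kappa^2e^{-2a_1/3}|dw|^2$. The vortex sits at $w=-c_1$. Its inertial mass is the ratio of the two metrics, which by (\ref{check}) equals
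$$
\frac{g_1\,e^{2a_1/3}}{\kappa^2}=\frac{\pi}{10}\,\frac{G(1/5)^3}{G(2/5)^4}\approx1.25\,\pi .
$$
The curvature $\frac13(e^h-1)$ of this surface lies between $-\frac13$ and $0$. The mass falls between the flat value $\pi$ and the value $\frac32\pi$ at curvature $-\frac12$ \cite{Strachan}.

\section{Vortices and Yang-Mills instantons}\label{secYM}

We use the equivariant reduction of \cite{Witten,Popov}, in the form adopted in \cite{CD}. On the sphere of radius $\sqrt2$, with stereographic coordinate $y$, let
$$
\beta=\frac{2\sqrt2\,dy}{2+y\bar y},\qquad b=\frac{\bar y\,dy-y\,d\bar y}{2(2+y\bar y)} .
$$
The metric of the sphere is $2\beta\bar\beta$. A pair $(A,\phi)$ on $\Sigma$ defines the cylindrically symmetric $SU(2)$ connection
$$
\mathcal A=\begin{pmatrix}-\frac i2A+b&\frac12\phi\,\bar\beta\\[2pt]-\frac12\bar\phi\,\beta&\frac i2A-b\end{pmatrix}
$$
on $\Sigma\times S^2$. When (\ref{bog}) holds, the independent entries of its curvature are
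$$
\mathcal F_{11}=-\frac i4\big(1-|\phi|^2\big)\big(\mathrm{vol}_\Sigma-\mathrm{vol}_{S^2}\big),\qquad
\mathcal F_{12}=\frac12D_z\phi\;dz\wedge\bar\beta .
$$
Both are primitive $(1,1)$-forms, so $\mathcal F$ is self-dual for the orientation opposite to the complex one. With the matrix norm $\tr(Y^\dagger Y)$, the density $|\mathcal F|^2$ is the energy density of the vortex. The sphere has area $8\pi$, so the action is $8\pi^2N$ and the instanton number is $N$.

The vortices of Section \ref{secS} therefore give an $N$-instanton on $\Sigma_{\alpha,N,M}\times S^2$, and also an $M$-instanton when $M$ is a positive integer. By (\ref{toda}), the scalar curvature of this K\"ahler manifold is
$$
1-e^{-u_3}\Delta_0u_3=\frac13\left(1+e^{h_1}+e^{h_2}\right)>0 .
$$
As in \cite{CD}, the background is not scalar-flat. For $\alpha=1$ and integer $M\geq0$ it is smooth and complete, and the instantons are smooth.

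Now let $M=N$. For a cylindrically symmetric variation $\delta\mathcal A$, the section $d_{\mathcal A}^*\delta\mathcal A$ is invariant, hence proportional to $\mathrm{diag}(i,-i)$. It vanishes precisely when $(\delta A,\delta\phi)$ satisfies the gauge condition of Section \ref{secM}. Since $|\beta|^2=1$, we also have
$$
|\delta\mathcal A|^2=\tfrac12\left(|\delta A|_g^2+|\delta\phi|^2\right).
$$
Integrating over the sphere gives the four-dimensional form of our result.

\medskip
\emph{The cylindrically symmetric zero modes of the Tzitzeica $N$-instanton are the lifts of the complex linear combinations of $\eta_1,\dots,\eta_N$. The $L^2$ metric on them is $4\pi\sum_kg_k|dc_k|^2$, with $g_k$ given by (\ref{gk}).}

\section{Conclusion}

We have seen that the Tzitzeica vortex is the diagonal case of a pair of vortices governed by the Toda equations. Away from the diagonal, this gives multi-vortices and instantons of any two charges on a common background, with exact constants. On the diagonal, it makes the linearised Taubes equation integrable, and we used this to find the zero modes and the moduli space metric for all vortex numbers and cone angles.

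Several questions remain. Formula (\ref{gk}) gives the full metric tensor at one point of each moduli space, and we have not determined it elsewhere. We have not treated instanton deformations that break cylindrical symmetry. The surfaces with $M\neq N$ differ from those of \cite{CD}, so (\ref{aN})--(\ref{LamN}) are not closed forms for the particular constants computed numerically there. Finally, the sinh-Gordon vortex comes from the two-component analogue of (\ref{toda}). That system has no second vortex to keep the surface fixed, and our method does not give its metric.

\section*{Appendix. Radial Toda Solutions}

We prove the statements at the end of Section \ref{secV}. Existence and uniqueness also follow from \cite{Moch}. The direct argument below gives analytic dependence on the $p_j$, which lets us use \cite{TW} only near the trivial solution.

On the plane $E=\{x\in\mathbb R^3:\sum_jx_j=0\}$, let $U(x)=\sum_j(e^{x_j}-1)$. Then (\ref{toda}) reads $\Delta_0u=\nabla U(u)$ for $u=(u_1,u_2,u_3)$. The Hessian of $U$ is positive definite, $U(x)\geq\mathrm{const}\,|x|^2$, and $\nabla U(x)=x+O(|x|^2)$. We write $u=u^0+v$, where $u^0_j=-2(p_j-1)K_0(r)$.

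\emph{Existence and uniqueness.} On radial functions $v\in H^1(\mathbb R^2,E)$, consider
$$
\int_0^\infty\Big(\frac12|v'|^2+U(u^0+v)-u^0\cdot v\Big)\,r\,dr .
$$
This functional is convex, coercive and lower semicontinuous. It is finite at $v=0$ because $p_j>0$. Its minimiser gives a smooth solution of (\ref{toda}) on $r>0$.

A radial $H^1$ function is $O(|\log r|^{1/2})$ at the origin, so $\Delta_0v=O(r^{\delta-2})$ for some $\delta>0$. Thus $rv'$ has a limit, which is zero because $v\in H^1$. It follows that $rv'=O(r^\delta)$ and that $v$ is continuous at the origin. At infinity $u\to0$, so $\Delta_0|u|\geq(9/10)^2|u|$ for large $r$, and comparison with $K_0(9r/10)$ gives $u=O(e^{-9r/10})$.

If $u$ and $\tilde u$ are two solutions with the same $p_j$, convexity of $U$ gives $\Delta_0|u-\tilde u|^2\geq0$. Then $|u-\tilde u|^2$ is a bounded convex function of $\log r$ that tends to zero at infinity, so it vanishes.

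\emph{Analytic dependence.} The function $v$ lies in the Banach space $\mathcal B$ of continuous maps $[0,\infty)\to E$ with $\sup e^{3r/4}|v|<\infty$. It solves
\begin{equation}\label{inteq}
v(r)+\int_0^\infty I_0\big(\min(r,s)\big)K_0\big(\max(r,s)\big)\,S(s)\,s\,ds=0,\qquad S=\nabla U(u)-u .
\end{equation}
For $(p_j,v)$ in a small complex neighbourhood of a solution, we have $|S|\leq\mathrm{const}\cdot r^{\delta-2}e^{-5r/4}$ for some $\delta>0$. By the Arzel\`a--Ascoli theorem, the integral operator maps functions with this bound to a precompact subset of $\mathcal B$. The left-hand side of (\ref{inteq}) is therefore an analytic map, and its $v$-derivative is the identity plus a compact operator. This derivative is injective by the convexity argument above. By the implicit function theorem and uniqueness, $v\in\mathcal B$ depends analytically on the $p_j$.

Equation (\ref{inteq}) also shows that
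$$
v=-K_0(r)\int_0^\infty I_0(s)\,S(s)\,s\,ds+O(e^{-5r/4}),
$$
and that $u'=O(e^{-r})$. Higher derivatives are then bounded using (\ref{toda}). Consequently, the constant term in (\ref{small}) and the limit in (\ref{large}) exist and are analytic on the triangle $p_j>0$, $\sum_jp_j=3$. The expressions claimed for them are analytic there too, so it suffices to verify them near $p_j=1$.

\emph{The constants.} We use the following case of the results in the Introduction of \cite{TW}. Let $\omega=e^{2\pi i/3}$, let $\epsilon\in\mathbb C$ be small, and let $T_j$ be the trace class operator on $L^2(0,\infty)$ with kernel
$$
2\re\left(\epsilon\,\omega^j\,\frac{e^{-t[(1-\omega)x+(1-\bar\omega)/x]}}{y-\omega x}\right),\qquad t>0 .
$$
The functions $q_j=\log\det(1-T_j)-\log\det(1-T_{j-1})$ satisfy
$$
q_j''+t^{-1}q_j'=4\left(e^{q_j-q_{j-1}}-e^{q_{j+1}-q_j}\right).
$$
Let $s_j$ be the zero near the integer $j$ of
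$$
H(s)=\sin\pi s-\pi\left(\epsilon\,e^{-i\pi(s-1)/3}+\bar\epsilon\,e^{i\pi(s-1)/3}\right).
$$
Then, as $t\to0$,
\begin{equation}\label{TWasy}
q_j=2(s_j-j)\log\frac t3+\log\frac{G\big((s_{j+1}-s_j)/3\big)}{G\big((s_j-s_{j-1})/3\big)}+o(1).
\end{equation}
The hypotheses of \cite{TW} require the zeros to stay ordered, with $|\re s_j-j|<1$, along a path from $\epsilon=0$. This holds for small $\epsilon$.

The kernel is real and bounded by $\mathrm{const}\,|\epsilon|/(x+y)$. By Hilbert's inequality, $\|T_j\|<1$ for all $t$, so the determinants are positive. With $r=\sqrt{12}\,t$, the functions $u_j=q_j-q_{j-1}$ thus form a smooth real solution of (\ref{toda}), with $p_j=s_j-s_{j-1}$. Since
$$
s_j-j=-2\re(\epsilon\,\omega^{j-1})+O(|\epsilon|^2),
$$
these parameters fill a neighbourhood of $p_j=1$. As $\sum_jq_j=0$, we have $u_1-u_3=-3q_3$.

For large $r$, the squared Hilbert--Schmidt norm of $T_j$ is $O(e^{-\sqrt3\,r})$, so only the traces contribute at leading order. Evaluating them gives
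$$
q_j=4\re(\epsilon\,\omega^{j-1})K_0(r)+o\big(K_0(r)\big).
$$
In particular $u\to0$, so this is our solution, and
$$
\frac{u_1-u_3}{K_0(r)}\to-12\re(\epsilon\,\bar\omega)=-\frac6\pi H(0).
$$
The function $H$ is a trigonometric polynomial in $\pi s/3$. Comparing its zeros and its extreme coefficients gives $s_1+s_2+s_3=6$ and $H(s)=-4\prod_{j=1}^3\sin\frac{\pi(s-s_j)}3$. Hence
$$
s_1=\frac{2p_1+p_3}3,\qquad 3-s_2=\frac{p_1+2p_3}3,\qquad 3-s_3=\frac{p_1-p_3}3 .
$$
Substituting these values in $H(0)$ gives (\ref{large}), and substituting them in (\ref{TWasy}) with $j=3$ gives (\ref{small}).

\end{document}
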